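\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\newcommand{\tcap}{{\cap}}
\newcommand{\tcup}{{\cup}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Conc}{Conc}

\begin{document}
\title[Fractional Rasmussen invariants]{Fractional Rasmussen invariants,\\
slice-Bennequin inequality,\\ and values of slice-torus invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
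We use rational-valued relatives of the Rasmussen invariant, defined by
integral Khovanov homology, to strengthen the slice-Bennequin inequality. On
some knots with Alexander polynomial~$1$, the resulting bounds beat those from
every integer-valued slice-torus invariant by an arbitrary amount. We show
that the largest value of a slice-torus invariant on a knot can be any
half-integer, and that such values are dense in $\R$. This answers a question
of Feller, Lewark, and Lobb. We also find topologically slice knots with
non-integer stable slice genus.
\end{abstract}

\maketitle

\section{Fractional Rasmussen invariants and the slice-Bennequin inequality}

Soon after Rasmussen~\cite{Ras} defined his invariant $s$,
Shumakovitch~\cite{Shu} and Plamenevskaya~\cite{Pla} placed it between the two
sides of the slice-Bennequin inequality. Let $w(D)$ and $O(D)$ be the writhe
and the number of Seifert circles of a diagram $D$. Let $g(K)$ and $g_s(K)$ be
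the genus and the smooth slice genus of a knot~$K$.

\begin{theorem}[\cite{Ras,Pla,Shu}]\label{thm:old}
For every diagram $D$ of a knot $K$,
\begin{equation}\label{eq:old}
w(D)-O(D)+1\le s(K)\le 2g_s(K).
\end{equation}
If $K$ is strongly quasipositive, then $s(K)=2g_s(K)=2g(K)$.
\end{theorem}

In~\cite{Shu}, $s$ is also used to show that 82 knots with Alexander
polynomial $\Delta=1$ are not smoothly slice. Such knots are topologically
slice by Freedman's theorem~\cite{FQ}.

\begin{definition}
A homomorphism $\phi$ from the smooth concordance group $\Conc$ to $\R$ is a
{\em slice-torus invariant} if $\phi(K)\le g_s(K)$ for all $K$, with equality
for positive torus knots.
\end{definition}

Theorem~\ref{thm:old} holds with $2\phi$ in place of $s$ for every such
$\phi$~\cite{Liv04,Lew14}. Integer-valued examples include the
Ozsv\'ath--Szab\'o invariant $\tau$ and $s^\F/2$, where $s^\F$ is the
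Rasmussen invariant over a field $\F$. The strongest inequalities of the
form~\eqref{eq:old} come from the extreme values of $\phi(K)$. We write $nK$
for the connected sum of $n$ copies of $K$, $-K$ for the reversed mirror
image, and $\widehat g_s(K)=\lim g_s(nK)/n$ for the stable slice genus.

\begin{theorem}[{Feller, Lewark, Lobb~\cite[Theorem~3]{FLL}}]
The values of slice-torus invariants on a knot $K$ form the interval
$[-\ell(-K),\ell(K)]$, where
\[
\ell(K)=\lim_{p\to\infty}\big(\widehat g_s(T_{p,p+1}\#K)-g_s(T_{p,p+1})\big).
\]
\end{theorem}

Feller, Lewark, and Lobb realize all intervals with integer endpoints, and ask
whether $\ell(K)$ is always an integer~\cite[Question~11]{FLL}. Our main
result is that it is not. In particular, integer-valued invariants, known or
not, do not suffice for the best form of~\eqref{eq:old}.

\begin{theorem}\label{thm:main}
There are combinatorially defined slice-torus invariants
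$\rho_r\colon\Conc\to\frac1r\Z$, $r=1,2,\dots$, with the following properties.
\begin{enumerate}
\item For every diagram $D$ of a knot $K$,
\begin{equation}\label{eq:new}
w(D)-O(D)+1\le 2\rho_r(K)\le 2g_s(K).
\end{equation}
\item For every $r\ge2$, there is a knot $K_r$ with $\Delta=1$ such that
$\rho_r(K_r)=1-\frac1r$, while $-1\le\phi(K_r)<1$ for every slice-torus
invariant $\phi$. Moreover, $\tau(K_r)=0$ and $s^\F(K_r)=0$ for every
field~$\F$.
\item There is a knot $K$ with $\Delta=1$ and
$\rho_2(K)=\ell(K)=\widehat g_s(K)\in\frac12+\Z$.
\item The homomorphism $(r\rho_r)_{r\ge1}$ maps the group of concordance
classes of knots with $\Delta=1$ onto a free abelian group of infinite rank.
\end{enumerate}
\end{theorem}

Part~(1) is proved in this section, and the other parts in
section~\ref{sec:slice}. Let $S$ be the $(-3,5,7)$-pretzel knot. It is
strongly quasipositive of genus $1$ and has $\Delta=1$ (see~\cite{Shu}). Hence
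$\phi(S)=1$ for every slice-torus invariant $\phi$.

\begin{corollary}
For every $N\ge1$, there are knots $K$ and $K'$ with $\Delta=1$ such that
\[
\rho_2(K)=-N,\quad\phi(K)\ge0,\qquad\rho_2(K')=3N,\quad|\phi(K')|\le2N
\]
for every integer-valued slice-torus invariant $\phi$. Thus each of the two
inequalities in~\eqref{eq:new} can improve on all its integer-valued
counterparts by an arbitrary amount.
\end{corollary}
\begin{proof}
Such a $\phi$ equals $-1$ or $0$ on $K_2$. Take $K=-2NK_2$ and
$K'=2N(K_2\#S)$.
\end{proof}

\begin{corollary}
The set of values of $\ell$ on knots with $\Delta=1$ contains $\frac12\Z$ and
is dense in $\R$. There is a knot $K$ such that $\widehat g_s(T_{p,p+1}\#K)$
is not an integer for any large $p$. All three parts
of~\cite[Question~11]{FLL} have negative answers.
\end{corollary}
\begin{proof}
We have $\ell(aK\#bS)=a\ell(K)+b$ for integers $a\ge0$ and $b$. Density
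follows since $0<1-\ell(K_r)\le\frac1r$. The rest follows from
Theorem~\ref{thm:main}(3).
\end{proof}

We now construct $\rho_r$. Consider Khovanov homology for the Frobenius
algebra $\Z[H][X]/(X^2-HX)$, where $H$ and $X$ have quantum degree $-2$. Let
$C(K)$ be the reduced complex, in which $X$ is set to zero at a base point. It
is a finitely generated free graded complex over $\Z[H]$, and equals $\Z[H]$
for the unknot. We need the following standard facts
(see~\cite{BN,Kh2,SS,Sch,Lew24}).
\begin{enumerate}
\item[(a)] The homology of $C(K)[H^{-1}]$ is $\Z[H^{\pm1}]$, in homological
degree $0$. For any diagram $D$, it is generated by Lee's canonical cycle,
which is defined over $\Z[H]$ and has quantum degree $w(D)-O(D)+1$.
\item[(b)] $C(K\#K')\simeq C(K)\otimes_{\Z[H]}C(K')$.
\item[(c)] A connected cobordism of genus $g$ between knots induces chain maps
of quantum degree $-2g$ on the reduced and on the unreduced complexes. They
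become quasi-isomorphisms when $H$ is inverted.
\end{enumerate}
Let $\theta_K$ be the generator in~(a) of quantum degree $0$. It is unique up
to sign, and the reduced map in~(c) sends $\theta_K$ to $\pm H^g\theta_{K'}$.

\begin{definition}
Let $R$ be a discrete valuation ring with valuation $v$ and field of
fractions $Q$. Let $h\in R$ satisfy $0<v(h)<\infty$, and let $H$ act on $R$ as
$h$. The image of $H^0(C(K)\otimes R)$ in $H^0(C(K)\otimes Q)=Q\theta_K$ is a
lattice $cR\theta_K$ with $c\ne0$. Put
\[
\rho_{R,h}(K)=-v(c)/v(h).
\]
For $R=\Z_{(2)}$ and $h=2^r$, this number is denoted by $\rho_r(K)$.
\end{definition}

The choice $R=\F[H]_{(H)}$, $h=H$ gives $s^\F/2$.

\begin{proposition}
Each $\rho_{R,h}$ is a slice-torus invariant and satisfies~\eqref{eq:new}.
\end{proposition}
\begin{proof}
Write $\rho=\rho_{R,h}$. By~(b) and the K\"unneth formula, the lattice of
$K\#K'$ is the tensor product of the lattices of $K$ and $K'$. So $\rho$ is
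additive. A cobordism as in~(c) maps $c\theta_K$ to $\pm ch^g\theta_{K'}$,
which gives $\rho(K')\ge\rho(K)-g$. Therefore $\rho$ is a concordance
invariant and $|\rho|\le g_s$. By~(a), the lattice contains
$h^{-(w(D)-O(D)+1)/2}\theta_K$. This is the first inequality
in~\eqref{eq:new}. For the standard diagram of a positive torus knot,
$w(D)-O(D)+1=2g\ge2g_s$, so both inequalities are equalities.
\end{proof}

\begin{remark}
The definition is a small variation on that of Sano and Sato~\cite{SS}, who
take $h$ to be a prime element. Kronheimer and Mrowka~\cite{KM} use valuations
in a similar way in instanton homology. Concordance information in $C(K)$
beyond the invariants $s^\F$ was found by Sch\"utz~\cite{Sch} and
Lewark~\cite{Lew24}. What is new in Theorem~\ref{thm:main} is
parts~(2)--(4).
\end{remark}

\begin{remark}
Kawamura~\cite{Kaw} and Lobb~\cite{Lobb} sharpened the left-hand side
of~\eqref{eq:old}. Lewark~\cite{Lew14} extended this to all slice-torus
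invariants, so it applies to $\rho_r$. Rational-valued slice-torus invariants
also come from $\mathfrak{sl}_N$ homology~\cite{Lew14}. In the example
computed with them in~\cite{FLL}, the interval of values is $[0,1]$.
\end{remark}

\section{Doubled tangles modulo powers of two}

We work with Bar-Natan's complexes of tangles and dotted
cobordisms~\cite{BN}, and denote a tangle and its complex by the same letter.
Unless stated otherwise, $H=0$ and the coefficient ring $\Lambda$ is $\Z$ or
$\Z/N$. Our tangles have two upper and two lower endpoints, oriented upwards
on the left and downwards on the right. The product $AB$ is $A$ placed on top
of $B$. Let $\one$ be the identity tangle, let $\tcap$ and $\tcup$ be the cap
and the cup, and let $e=\tcup\tcap$. The {\em closure} of a tangle is formed
by joining its two left endpoints and its two right endpoints.

Let $\Hom_\Lambda(A,B)$ be the complex of maps that preserve the quantum
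degree. It is free over $\Lambda$ and is obtained from $\Hom_\Z(A,B)$ by
change of coefficients. If $a$ is $\one$ or $e$, then $\Hom_\Lambda(a\{k\},B)$
is the part of quantum degree $k+2$ in the unreduced Khovanov complex of the
closure of $B$ or of $\tcap B\tcup$, respectively. Recall also that a dot
changes its sign, up to homotopy, when it is moved through a
crossing~\cite{BLS}.

For a knot $J$ and an integer $t$, let $G(J,t)$ be the tangle formed by the
two edges of a band tied in $J$ with framing $t$. Then $G(J,t)G(J',t')$ is
isotopic to $G(J\#J',t+t')$. If $U$ is the unknot, then $Z_j=G(U,j)$ consists
of $j$ right-handed full twists. For $j>0$, it has $2j$ negative crossings.

For each such tangle $G$, the arc $\tcap G$ is isotopic to $\tcap$. This
property is also used by Lewark and Zibrowius~\cite{LZ}. Fix a homotopy
equivalence $\varepsilon_G\colon\tcap G\to\tcap$ given by Reidemeister moves.
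The endomorphisms of $\tcap$ of degree zero are scalars, so $\varepsilon_G$ is
unique up to sign and homotopy.

\begin{definition}
Let $f\colon G\to G'$ be a chain map of bidegree $(0,0)$ between two such
tangles. Its {\em value} is the scalar
$\val f=\varepsilon_{G'}\circ(\tcap f)\circ\varepsilon_G^{-1}\in\Lambda$. We
call the pair $(J,t)$ {\em $N$-positive} if there is a chain map
$\one\to G(J,t)$ over $\Z/N$ with invertible value.
\end{definition}

Values are multiplicative under composition. Stacking $f$ with the identity
map of some $G(J,t)$, above or below, changes $\val f$ at most by a sign.
Hence $\val(f\otimes f')=\pm\val f\cdot\val f'$.

Let $A(J,t)$ be the annulus with core $J$ and framing $t$. Its boundary is the
closure of $G(J,t)$. Plumbing a positive Hopf band $A(U,-1)$ to it gives a
genus $1$ Seifert surface of the $t$-twisted positive Whitehead double
$W(J,t)$.

\begin{lemma}\label{lem:start}
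If $s^{\F_2}(W(J,t))=2$, then $(J,t)$ is $2$-positive.
\end{lemma}
\begin{proof}
Let $G=G(J,t)$. One saddle cuts the Hopf band and turns $W(J,t)$ into the
closure of $G$. A second one turns this closure into $\tcap G\tcup$, which
$\varepsilon_G$ takes to a round circle. Together they form a connected
cobordism of genus $1$.

By assumption, the unreduced complex of $W(J,t)$ over $\F_2[H]$ has a cycle of
bidegree $(0,3)$ whose class is not $H$-torsion. By~(c), its image in the
complex of the circle is a non-zero element of quantum degree $1$, that is,
the label $1$. Now set $H=0$. The image of our cycle under the first saddle
has bidegree $(0,2)$, so it is a chain map $f\colon\one\to G$. In these terms,
the second saddle is the operation $f\mapsto\tcap f$, and the label $1$ is the
identity of $\tcap$. Thus $\val f=1$.
\end{proof}

\begin{lemma}\label{lem:stable}
Let $G=G(J,t)$. If $j$ is large enough, then
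\[
\val\colon H^0\big(\Hom_\Lambda(Z_j,G)\big)\longrightarrow\Lambda
\]
is bijective for every $\Lambda$.
\end{lemma}
\begin{proof}
The usual simplification of a twist region (cf.~\cite[Section~6.2]{Kh1}) gives
\[
Z_j\simeq\big(\one\{-4j\}\to e\{-4j+1\}\to\dots\to e\{-3\}\to e\{-1\}\big).
\]
The last term has homological degree $0$, and the last arrow is the difference
of the dots on the two arcs of $e$. As $G$ is bounded, for large $j$ the first
term does not contribute to $\Hom_\Lambda(Z_j,G)$ in homological degrees
$\le1$. We may therefore discard it.

Let $B^{(k)}$ be the part of quantum degree $k$ in the complex of the unknot
diagram $\tcap G\tcup$. What remains of $\Hom_\Lambda(Z_j,G)$ is the total
complex of
\[
B^{(1)}\to B^{(-1)}\to B^{(-3)}\to\dots\to B^{(3-4j)}.
\]
The first two terms have homology $\Lambda$ in degree $0$, and the others are
acyclic. The first arrow is the difference of the dots on the cap and the cup.
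A strand of $G$ passes through crossings an even number of times, so this
arrow is zero on homology. Hence restriction to $e\{-1\}$ identifies
$H^0(\Hom_\Lambda(Z_j,G))$ with $H^0(B^{(1)})=\Lambda$.

This identification is the value, up to sign. Indeed, $\tcap e$ is the union
of a cap and a circle, and Gaussian elimination shows that the birth of this
circle, $\tcap\to\tcap e\{-1\}$, is a homotopy equivalence
$\tcap\to\tcap Z_j$. Its composition with $\tcap f$ is the restriction of $f$
to $e\{-1\}$, regarded as a map $\tcap\to\tcap G$.
\end{proof}

The next lemma is the key step. It squares the modulus at the cost of a number
of twists that does not depend on the number of summands.

\begin{lemma}\label{lem:lift}
If $(J,t)$ is $N$-positive, then there is a $j$ such that $(mJ,mt-j)$ is
$N^2$-positive for all $m\ge1$.
\end{lemma}
\begin{proof}
Let $G=G(J,t)$. Lift a chain map modulo $N$ with invertible value to an
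element $f\in\Hom_\Z(\one,G)$ of homological degree $0$. Then $df=Nb$ for some
$b$.

Choose $j$ so that Lemma~\ref{lem:stable} applies to both $G$ and $\one$. It
provides an integral chain map $u\colon Z_j\to\one$ of value $1$. It also
provides an integral chain map $z\colon Z_j\to G$ that is homotopic to
$f\circ u$ modulo $N$. So $f\circ u-z=dx+Ny$ for some
$x,y\in\Hom_\Z(Z_j,G)$. Applying $d$ and dividing by $N$, we get
\begin{equation}\label{eq:bockstein}
b\circ u=dy.
\end{equation}
Since $Z_j=\one\cdots\one Z_j\one\cdots\one$, with $Z_j$ in any position, the
formula
\[
f_m=f^{\otimes m}\circ u-N\sum_{i=1}^m
f^{\otimes(i-1)}\otimes y\otimes f^{\otimes(m-i)}
\]
defines an element of $\Hom_\Z(Z_j,G^m)$. For the same reason,
\[
\big(f^{\otimes(i-1)}\otimes b\otimes f^{\otimes(m-i)}\big)\circ u
=f^{\otimes(i-1)}\otimes(b\circ u)\otimes f^{\otimes(m-i)}
\]
for every $i$. The Leibniz rule and~\eqref{eq:bockstein} now give
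\[
df_m\equiv N\sum_{i=1}^m
f^{\otimes(i-1)}\otimes(b\circ u-dy)\otimes f^{\otimes(m-i)}=0\pmod{N^2}.
\]
Thus $f_m$ is a chain map over $\Z/N^2$. Its value is $\pm(\val f)^m$ modulo
$N$, and so is invertible. Stacking $f_m$ with the identity of $Z_{-j}$ gives
the required map $\one\to G(mJ,mt-j)$.
\end{proof}

Although $N$-positivity is defined at $H=0$, it controls the invariants
$\rho_{R,h}$.

\begin{lemma}\label{lem:compare}
Let $(J,t)$ be $N$-positive, and let $Y$ be a tangle whose closure $K_0$ is a
knot. Let $K$ be the closure of $Y\,G(J,t)$. If $N\in hR$, then
$\rho_{R,h}(K)\ge\rho_{R,h}(K_0)$.
\end{lemma}
\begin{proof}
Let $G=G(J,t)$, and put the base point in $Y$. Let $\sigma\colon\one\to e$ and
$\sigma'\colon e\to\one$ be the saddles. Over $\Z[H]$, the composition
\[
\one\xrightarrow{\ \sigma\ }\tcup\tcap
\xrightarrow{\ \tcup\varepsilon_G^{-1}\ }\tcup\tcap G
\xrightarrow{\ \sigma'\otimes\mathrm{id}\ }G
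\]
induces the map $E\colon C(K_0)\to C(K)$ of a connected cobordism of genus
$1$.

Set $H=0$ and reduce modulo $N$. There is then a chain map
$f\colon\one\to G$ of value $1$, so that $\varepsilon_G^{-1}\simeq\tcap f$.
Our composition becomes homotopic to
\[
(\sigma'\otimes\mathrm{id})\circ(\mathrm{id}_e\otimes f)\circ\sigma
=f\circ\sigma'\circ\sigma.
\]
By neck cutting, $\sigma'\circ\sigma$ is the sum of the dots on the two
strands of $\one$. Since $K_0$ is a knot, each of them is homotopic, up to
sign, to the dot at the base point. The latter vanishes on the reduced
complex. As $N\in hR$, it follows that $E$ is null-homotopic over $R/hR$.

The complexes are free, so we can lift the homotopy to $R$. Then $E$ is
homotopic over $R$ to $hE'$, and $E'$ is a chain map because $R$ is a domain.
By~(c), $E'$ sends $\theta_{K_0}$ to $\pm\theta_K$. Hence, if the lattice of
$K_0$ contains $c\theta_{K_0}$, then that of $K$ contains $c\theta_K$.
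\end{proof}

\section{Sliceness of knots}\label{sec:slice}

Let $T$ be the right-handed trefoil, and let $W=W(T,3)$. We rely on two
published results, which are the only source of machine computation in the
proof.

\begin{theorem}[{Lewark, Zibrowius~\cite[Theorems~1.1 and~1.2, Table~1]{LZ}}]
\label{thm:LZ}
There is a homomorphism $\vartheta_2\colon\Conc\to\Z$ with $\vartheta_2(T)=4$
such that $s^{\F_2}(W(J,t))=2$ if and only if $t<\vartheta_2(J)$.
\end{theorem}

\begin{proposition}[{Sch\"utz~\cite[Section~6]{Sch}}]\label{prop:Sch}
The integral Rasmussen invariant of $-W$ equals $(0,2)$. In particular,
$2\theta_{-W}$ is represented by a cycle in $C(-W)$.
\end{proposition}

It follows that $\rho_{R,h}(-W)\ge-v(2)/v(h)$, and therefore
\begin{equation}\label{eq:W}
\rho_r(W)\le\frac1r,\qquad s^\F(W)\le0\quad\text{if }
\operatorname{char}\F\ne2.
\end{equation}

\begin{definition}
A {\em surface of type $(J,t)$} is obtained from $A(J,t)$ by successively
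plumbing copies of $A(U,-1)$ and $A(T,0)$. Each new annulus is plumbed along a
spanning arc of one of the earlier annuli, away from the earlier plumbing
squares, and lies in a small ball around this arc. If such a surface $F$ has
connected boundary and $\phi$ is a slice-torus invariant, put
\[
a_\phi(F)=\phi(\partial F)-g(F)+1.
\]
\end{definition}

The knotting and twisting of $A(J,t)$ can be moved away from the small balls.
Hence $\partial F$ is the closure of $Y\,G(J,t)$, where the tangle $Y$
contains all the plumbed annuli. Rudolph showed that $A(T,0)$ and $A(U,t')$
with $t'<0$ are quasipositive surfaces~\cite{Ru92}, and that plumbing
preserves quasipositivity~\cite{Ru98}. So for $t'<0$, the closure of
$Y\,G(U,t')$ is a strongly quasipositive knot of genus $g(F)$. Cutting the
band and gluing it back gives a cobordism of genus $1$ between this knot and
$\partial F$. Together with $\phi(\partial F)\le g(F)$, this shows that
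\begin{equation}\label{eq:01}
0\le a_\phi(F)\le1.
\end{equation}

\begin{lemma}\label{lem:full}
For every $r\ge1$, there is a power of two $n=n(r)\ge2$ with the following
property. If $F$ has type $(nT,3n)$ and connected boundary, then $a_\phi(F)=1$
for $\phi=\rho_1,\dots,\rho_r$ and for $\phi=s^{\F_2}/2$.
\end{lemma}
\begin{proof}
The pair $(2T,7)$ is $2$-positive by Theorem~\ref{thm:LZ} and
Lemma~\ref{lem:start}. Suppose that $(nT,t)$ is $N$-positive and $t>3n$. By
Lemma~\ref{lem:lift}, $(mnT,mt-j)$ is $N^2$-positive, and $mt-j>3mn$ when $m$
is a large power of two. By induction, there is a $2^r$-positive pair $(nT,t)$
with $t>3n$ and $n$ a power of two.

The knot $\partial F$ is the closure of $Y\,G(U,3n-t)\,G(nT,t)$. The closure
of $Y\,G(U,3n-t)$ is strongly quasipositive of genus $g(F)$.
Lemma~\ref{lem:compare} gives $\phi(\partial F)\ge g(F)$ for each of the
listed invariants.
\end{proof}

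The matching upper bound is geometric, and so holds for all slice-torus
invariants. It adapts the argument that Livingston and Naik~\cite{LN} use for
doubles of connected sums.

\begin{lemma}\label{lem:sum}
Let $F$ be a surface of type $(J,t)$ and genus $g\ge1$ with connected
boundary, and let $m\ge1$. There is a surface $F[m]$ of type $(mJ,mt)$ and
genus $m(2g-1)+1$ whose boundary is a knot with $\Delta=1$, joined to
$m\,\partial F$ by a cobordism of genus $mg$. Consequently, for every
slice-torus invariant $\phi$,
\begin{equation}\label{eq:sub}
a_\phi(F[m])\le m\,a_\phi(F).
\end{equation}
\end{lemma}
\begin{proof}
Write $\partial F$ as the closure of $B=Y\,G(J,t)$. The closure of $B^m$
bounds a surface of type $(mJ,mt)$ made of $k=m(2g-1)+1$ annuli. Between each
two consecutive factors of $B^m$, join the right strand to the right closing
arc by a saddle. These $m-1$ saddles turn the closure of $B^m$ into
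$m\,\partial F$.

Form $F[m]$ by plumbing one new copy of $A(T,0)$ to each of the $k$ annuli. In
the basis of cores, with the new ones last, its Seifert matrix is
\[
M=\begin{pmatrix}*&P\\P'&0\end{pmatrix}.
\]
Here $P$ and $P'$ are diagonal, and for each $i$, one of $P_{ii}$, $P'_{ii}$
is $\pm1$ and the other is $0$. Thus $\det(M-xM^{\top})=\pm x^k$. So $F[m]$
has connected boundary and genus $k$, and $\Delta=1$.

Each plumbing changes the boundary by one saddle. We have used
$m-1+k=2mg$ saddles in total, which gives the cobordism. Finally,
\[
a_\phi(F[m])\le m\phi(\partial F)+mg-m(2g-1)=m\,a_\phi(F).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, parts (2)--(4)]
Let $F_0$ be the genus $1$ surface of type $(T,3)$ bounded by $W$, and let
$F_1=F_0[1]$. By~\eqref{eq:sub}, $a_\phi(F_1)\le a_\phi(F_0)=\phi(W)$ for
every $\phi$. In particular, $a_{\rho_r}(F_1)\le\frac1r$ by~\eqref{eq:W}.

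\smallskip
(2) Let $n=n(r)$ and $F'=F_1[n]$. Put
\[
K_r=\partial F'\ \#\ (-\partial F_1)\ \#\ \big(g(F_1)-g(F')\big)S.
\]
This knot has $\Delta=1$, and $\phi(K_r)=a_\phi(F')-a_\phi(F_1)$.
By~\eqref{eq:01} and~\eqref{eq:sub},
\[
-1\le\phi(K_r)\le\Big(1-\frac1n\Big)a_\phi(F')\le1-\frac1n.
\]
Let $\phi$ be $\rho_r$ or $s^{\F_2}/2$. Then $a_\phi(F')=1$ by
Lemma~\ref{lem:full}, and so $a_\phi(F_1)>0$ by~\eqref{eq:sub}. For $\rho_r$,
the latter number lies in $\frac1r\Z$ and is at most $\frac1r$. Hence
$\rho_r(K_r)=1-\frac1r$. For $s^{\F_2}/2$, it is an integer, so it equals $1$
and $s^{\F_2}(K_r)=0$. This covers all fields of characteristic $2$.

Now let $\phi$ be $\tau$, or $s^\F/2$ with $\operatorname{char}\F\ne2$. Then
$\phi(W)\le0$, by Hedden's formula~\cite{Hed} and by~\eqref{eq:W},
respectively. Hence $a_\phi(F_1)=a_\phi(F')=0$ and $\phi(K_r)=0$.

\smallskip
(3) Define $F_2,F_4,F_8,\dots$ by $F_{2i}=F_i[2]$, so that $F_i$ has type
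$(iT,3i)$. The numbers $a_{\rho_2}(F_i)$ belong to $\{0,\frac12,1\}$. The
first is at most $\frac12$, and the one with $i=n(2)$ equals $1$. Take the
least $i$ with $a_{\rho_2}(F_{2i})=1$. Then $a_{\rho_2}(F_i)=\frac12$
by~\eqref{eq:sub}.

Let $g=g(F_i)$ and $K=\partial F_{2i}\#(-\partial F_i)$. This knot has
$\Delta=1$. Since $g(F_{2i})=4g-1$,
\[
\rho_2(K)=(4g-1)-\big(g-\tfrac12\big)=3g-\tfrac12.
\]
On the other hand, $2K$ is the connected sum of $\partial F_{2i}$ and
$\partial F_{2i}\#(-2\,\partial F_i)$. By Lemma~\ref{lem:sum},
$g_s(2K)\le(4g-1)+2g$. Therefore
\[
3g-\tfrac12=\rho_2(K)\le\ell(K)\le\widehat g_s(K)\le\tfrac12g_s(2K)
\le3g-\tfrac12.
\]

\smallskip
(4) Let $V$ be the real vector space spanned by the sequences
$(\rho_k(K))_{k\ge1}$, where $K$ has $\Delta=1$. Let $V_0\subset V$ consist of
the sequences that tend to $0$. Adding a multiple of $S$ to
$\partial(F_0[n(r)])$, we see that $V$ contains the sequence
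\[
x^{(r)}=\big(a_{\rho_k}(F_0[n(r)])\big)_{k\ge1}.
\]
Its $k$-th term lies between $0$ and $n(r)/k$, so $x^{(r)}\in V_0$. Its first
$r$ terms equal $1$ by Lemma~\ref{lem:full}. Thus the $x^{(r)}$ converge
termwise to a sequence outside $V_0$. A finite-dimensional space of sequences
is closed under termwise limits, so $V_0$ has infinite dimension.

The image of $(r\rho_r)_{r\ge1}$ therefore has infinite rank. It is a
countable subgroup of $\prod_{r\ge1}\Z$, and every such subgroup is
free~\cite{Spe}.
\end{proof}

\begin{remark}
Livingston~\cite{Liv10} found knots with non-integer stable slice genus using
Casson--Gordon invariants. That method bounds the topological genus, so it
cannot apply to topologically slice knots such as the one in part~(3).
\end{remark}

\begin{remark}
By part~(4), the group of concordance classes of knots with $\Delta=1$ has a
summand $\Z^\infty$. Kim and Park~\cite{KP} proved this with knot Floer
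homology, whereas the proof of part~(4) uses only Khovanov homology.
Lewark~\cite[Theorem~1.4]{Lew24} showed that $C(K)$ detects a subgroup of
infinite rank in $\Conc$, assuming a conjecture on the knots
$W(T_{2,2n+1},3n)$. Part~(4) reaches this conclusion unconditionally, with
different knots.
\end{remark}

\begin{remark}
We have not determined the full set of values of $\ell$. If
Lemma~\ref{lem:full} holds with $n=r$, then $\ell$ takes every rational value.
Indeed, for $0<b<r$, the maximum of $a_\phi(F_1[r])-b\,a_\phi(F_1)$ would be
$1-b/r$, attained at $\rho_r$. Our proof does not give this value of $n$. It
also does not settle the conjecture of~\cite{FLL} that a knot on which all
slice-torus invariants agree is squeezed.
\end{remark}

\begin{thebibliography}{99}
\raggedright
\bibitem{BLS} J.~Baldwin, A.~Levine, and S.~Sarkar, {\em Khovanov homology and
knot Floer homology for pointed links}, J. Knot Theory Ramifications {\bf 26}
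(2017).
\bibitem{BN} D.~Bar-Natan, {\em Khovanov's homology for tangles and
cobordisms}, Geom. Topol. {\bf 9} (2005), 1443--1499.
\bibitem{FLL} P.~Feller, L.~Lewark, and A.~Lobb, {\em On the values taken by
slice torus invariants}, arXiv:2202.13818.
\bibitem{FQ} M.~Freedman and F.~Quinn, {\em Topology of 4-manifolds},
Princeton University Press, 1990.
\bibitem{Hed} M.~Hedden, {\em Knot Floer homology of Whitehead doubles}, Geom.
Topol. {\bf 11} (2007), 2277--2338.
\bibitem{Kaw} T.~Kawamura, {\em The Rasmussen invariants and the sharper
slice-Bennequin inequality on knots}, Topology {\bf 46} (2007), 29--38.
\bibitem{Kh1} M.~Khovanov, {\em A categorification of the Jones polynomial},
Duke Math. J. {\bf 101} (2000), 359--426.
\bibitem{Kh2} M.~Khovanov, {\em Link homology and Frobenius extensions}, Fund.
Math. {\bf 190} (2006), 179--190.
\bibitem{KP} M.~H.~Kim and K.~Park, {\em An infinite-rank summand of knots
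with trivial Alexander polynomial}, J. Symplectic Geom. {\bf 16} (2018).
\bibitem{KM} P.~Kronheimer and T.~Mrowka, {\em Instantons and some concordance
invariants of knots}, J. Lond. Math. Soc. {\bf 104} (2021).
\bibitem{Lew14} L.~Lewark, {\em Rasmussen's spectral sequences and the
$\mathfrak{sl}_N$-concordance invariants}, Adv. Math. {\bf 260} (2014),
59--83.
\bibitem{Lew24} L.~Lewark, {\em A new concordance homomorphism from Khovanov
homology}, arXiv:2401.08480.
\bibitem{LZ} L.~Lewark and C.~Zibrowius, {\em Rasmussen invariants of
Whitehead doubles and other satellites}, arXiv:2208.13612.
\bibitem{Liv04} C.~Livingston, {\em Computations of the Ozsv\'ath--Szab\'o
knot concordance invariant}, Geom. Topol. {\bf 8} (2004), 735--742.
\bibitem{Liv10} C.~Livingston, {\em The stable 4-genus of knots}, Algebr.
Geom. Topol. {\bf 10} (2010), 2191--2202.
\bibitem{LN} C.~Livingston and S.~Naik, {\em Ozsv\'ath--Szab\'o and Rasmussen
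invariants of doubled knots}, arXiv:math/0505361.
\bibitem{Lobb} A.~Lobb, {\em Computable bounds for Rasmussen's concordance
invariant}, Compos. Math. {\bf 147} (2011), 661--668.
\bibitem{Pla} O.~Plamenevskaya, {\em Transverse knots and Khovanov homology},
Math. Res. Lett. {\bf 13} (2006), 571--586.
\bibitem{Ras} J.~Rasmussen, {\em Khovanov homology and the slice genus},
Invent. Math. {\bf 182} (2010), 419--447.
\bibitem{Ru92} L.~Rudolph, {\em Quasipositive annuli (Constructions of
quasipositive knots and links, IV)}, J. Knot Theory Ramifications {\bf 1}
(1992), 451--466.
\bibitem{Ru98} L.~Rudolph, {\em Quasipositive plumbing (Constructions of
quasipositive knots and links, V)}, Proc. Amer. Math. Soc. {\bf 126} (1998),
257--267.
\bibitem{SS} T.~Sano and K.~Sato, {\em A family of slice-torus invariants from
the divisibility of Lee classes}, arXiv:2211.02494.
\bibitem{Sch} D.~Sch\"utz, {\em On an integral version of the Rasmussen
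invariant}, arXiv:2202.00445.
\bibitem{Shu} A.~Shumakovitch, {\em Rasmussen invariant, slice-Bennequin
inequality, and sliceness of knots}, arXiv:math/0411643.
\bibitem{Spe} E.~Specker, {\em Additive Gruppen von Folgen ganzer Zahlen},
Portugal. Math. {\bf 9} (1950), 131--140.
\end{thebibliography}

\end{document}
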